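# Entanglement of dipolar coupled spins: arbitrary field direction and arbitrary number of spins

Claude

*Autonomous unpublished manuscript*

## Abstract

Equilibrium entanglement of dipolar coupled spins 1/2 is known in closed form for two spins in a field perpendicular to the line joining them. For many weakly coupled spins, the field at which entanglement appears has been bounded only up to a constant factor.

We first obtain the concurrence of a pair for every field direction, and prove that the perpendicular direction is optimal at all temperatures, fields and couplings. We then determine the asymptotically exact boundary of the entangled region for $N$ spins in an arbitrary arrangement. When the Larmor frequency $\omega_0$ is large compared with the dipolar constant $\omega_d$, full separability is lost at $k_BT_c\simeq\omega_0/\ln(1+8\omega_0/3\nu\omega_d)$. Here $\nu$ is the operator-norm distance from an explicit geometric matrix to the diagonal matrices. The error depends on $N$ only through the largest total coupling of one spin. The theorem holds for all two-body interactions, for unequal fields, and for every partition of the spins into groups.

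## I. Introduction

Entanglement is a basic resource of quantum information processing, and it is important to know when a spin system has it in thermal equilibrium [1,2]. Nuclear spins with dipolar coupling are a natural test case, because their Hamiltonian is fixed by geometry [3]. Let $\beta$ and $d$ be the Zeeman and dipolar energies in units of $k_BT$. Furman, Meerovich and Sokolovsky [4] calculated the concurrence of two spins in a perpendicular field and drew the phase diagram in the $(\beta,d)$ plane. They found numerically that this direction is the best one. This is not a general property of anisotropic couplings: for an Ising pair the best direction varies with temperature and field [5]. Small dipolar clusters were later studied numerically [6]. For anisotropic couplings, strong fields are known to raise the temperature up to which entanglement survives [7,8].

For many spins, the first question is whether the state is a mixture of product states. Bakshi, Liu, Moitra and Tang [9] proved that it is above a temperature independent of $N$. Putterman, Zlokapa and Cotler [10] extended this to summable long-range couplings, and Kiani [11] found the best threshold valid for all Pauli Hamiltonians of a given degree. These results require the field to be small compared with $k_BT$. Bakshi, Moitra and Tan [12] allowed fields up to $\beta=c\ln(1/d)$, with a small constant $c$, for interactions of bounded degree. The two-spin examples of Kuwahara and Hatano [8] show that this order is correct. None of these bounds locates the boundary of a given many-spin system.

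Here we solve the two-spin problem for all field directions (Theorem 1). We then locate the boundary for any weakly coupled system with two-body interactions (Theorem 2). For dipolar spins it lies at
$$\beta_c=\ln\frac{8}{3\nu d}+\ln\ln\frac{8}{3\nu d}+o(1),\qquad d\to0 .$$
An uncertainty of a constant factor is thus replaced by an additive error that tends to zero, and the dependence on geometry is explicit.

## II. Hamiltonian of the spin system and criteria of entanglement

Consider $N$ spins 1/2 in a field along $z$, with $\hbar=1$. Let $|0\rangle,|1\rangle$ be the lower and upper Zeeman states, $n_j=|1\rangle\langle1|_j$ and $I_j^+=|1\rangle\langle0|_j$. The equilibrium state is $\rho\propto e^{-H}$, where the Hamiltonian in units of $k_BT$ is
$$H=H_0+\sum_{j<k}V_{jk},\qquad H_0=\sum_j\beta_jn_j. \tag{1}$$
For identical dipolar spins, $\beta_j=\beta=\omega_0/k_BT$ and
$$V_{jk}=d_{jk}\left[\mathbf I_j\cdot\mathbf I_k-3(\mathbf I_j\cdot\mathbf e_{jk})(\mathbf I_k\cdot\mathbf e_{jk})\right],\qquad d_{jk}=\frac{\gamma^2}{r_{jk}^3k_BT}. \tag{2}$$
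The unit vector $\mathbf e_{jk}$ joins the nuclei and has spherical angles $\theta_{jk},\varphi_{jk}$. No term of (2) is truncated. With $\|\cdot\|$ the operator norm,
$$\|V_{jk}\|=d_{jk},\qquad \langle11|V_{jk}|00\rangle=-\tfrac34d_{jk}\sin^2\theta_{jk}\,e^{-2i\varphi_{jk}}. \tag{3}$$

For two spins we use Wootters' formula [13]. Write $\rho=\sum_i|u_i\rangle\langle u_i|$ with orthogonal $u_i$, and let $\lambda_i$ be the singular values of the matrix $u_i^T(\sigma_y\otimes\sigma_y)u_j$. The concurrence is
$$C=\max\Big\{0,\;2\max_i\lambda_i-\sum_i\lambda_i\Big\}. \tag{4}$$

For $N$ spins, let $\mathcal P$ be a partition of the spins into groups. An operator is *$\mathcal P$-separable* if it is a nonnegative combination of projectors onto vectors that factorize over the groups. It is *fully separable* if this holds when each group is a single spin. The map $\rho\mapsto F\rho F^\dagger$ preserves $\mathcal P$-separability whenever $F$ is a tensor product over the groups.

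## III. Entanglement in a pair of spins

Let $d=d_{12}>0$, $\beta>0$ and $\theta=\theta_{12}$. Put
$$a=\tfrac32d,\qquad b=\beta^2\sin^2\theta,\qquad t=e^{-d/2},\qquad \chi(x)=(x-a)(x^2-\beta^2)-ab .$$

**Theorem 1.** *Let $x_1<x_2<x_3$ be the roots of $\chi$, and let $Z=t+\sum_ie^{-x_i}$. For $0<\sin^2\theta<1$,*
$$C=\max\left\{0,\;\frac1Z\left[\sum_{i=1}^3\frac{(\beta^2-x_i^2)\,e^{-x_i}}{\chi'(x_i)}-t\right]\right\}, \tag{5}$$
*and the end points follow by continuity. Wherever $C>0$, it increases strictly with $\sin^2\theta$. Hence $C$ is largest at $\theta=\pi/2$ for all $\beta$ and $d$.*

At $\theta=\pi/2$, the case treated in [4], Eq. (5) becomes
$$C=\max\left\{0,\frac{\frac{3d}{4R}\sinh R-e^{d/2}\cosh\frac d4}{\cosh R+e^{d/2}\cosh\frac d4}\right\},\qquad R=\tfrac14\sqrt{16\beta^2+9d^2}. \tag{6}$$

### A. Calculation of the concurrence

Add $d/2$ to the zero-trace Hamiltonian. The singlet is then an eigenstate with weight $t$. In the Cartesian basis of the triplet, the form in (4) is $u^Tu'$ and the Hamiltonian is $B+a\,\mathbf e\mathbf e^T$. Here $\mathbf e=\mathbf e_{12}$, and $B=\beta(I_1^z+I_2^z)$ is an imaginary antisymmetric matrix. Define
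$$m(x)=\mathbf e^T(x\mp B)^{-1}\mathbf e=\frac{x^2-\beta^2+b}{x(x^2-\beta^2)} .$$
The characteristic polynomial is $x(x^2-\beta^2)[1-am(x)]=\chi(x)$. Since $\chi(0)>0$ and $\chi(\pm\beta)=\chi(a)<0$, we have $x_1<0<x_2<a<x_3$. Since $\sum x_i=a$, we also have $x_1+x_2<0<x_1+x_3$.

The normalized eigenvectors are $v_i=\alpha_i(x_i-B)^{-1}\mathbf e$, with real $\alpha_i$ given by
$$\alpha_i^2=-\frac1{m'(x_i)}=\frac{ax_i(x_i^2-\beta^2)}{\chi'(x_i)} .$$
The resolvent identity and $m(x_i)=1/a$ give
$$O_{ij}:=v_i^Tv_j=\frac{2\alpha_i\alpha_j}{a(x_i+x_j)},\qquad O_{ii}=\frac{x_i^2-\beta^2}{\chi'(x_i)} .$$
The matrix $O$ is real, symmetric and unitary, and its trace is 1. Its eigenvalues are therefore $1,1,-1$. By Sylvester's law of inertia, the matrix $Q_{ij}=e^{-x_i/2}O_{ij}e^{-x_j/2}$ has eigenvalues $-\lambda_1,\lambda_2,\lambda_3$ with all $\lambda_i>0$. The four numbers in (4) are $\lambda_1,\lambda_2,\lambda_3,t$, each divided by $Z$.

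To decide which of them can dominate, let $E_x(\tau)=e^{-x\tau}$ and let $*$ denote convolution on $\tau\ge0$. Define the positive functions
$$r=E_{x_1}*E_{x_2},\qquad f=r*E_{x_3},\qquad p=f*E_a .$$
Partial fractions give
$$f(1)=\sum_i\frac{e^{-x_i}}{\chi'(x_i)},\qquad ab\,p(1)=e^{-a}+\sum_i\frac{ab\,e^{-x_i}}{(a-x_i)\chi'(x_i)} .$$
Since $ab/(x_i-a)=x_i^2-\beta^2$ and $e^{-a}=t^3$, it follows that
$$\operatorname{Tr}Q=t^3-ab\,p(1)<t .$$
Hence $\lambda_2<\lambda_1+\lambda_3+t$, and the same holds with $\lambda_2$ and $\lambda_3$ exchanged. Also $\lambda_1\lambda_2\lambda_3=t^3$, so $t<\lambda_1+\lambda_2+\lambda_3$. Only $\lambda_1$ can make (4) positive, and
$$C=\max\left\{0,\frac{-\operatorname{Tr}Q-t}{Z}\right\}=\max\left\{0,\frac{ab\,p(1)-t-t^3}{Z}\right\}. \tag{7}$$
This is (5).

### B. Dependence on the field direction

The Laplace transform of $f$ is $[(z+a)(z^2-\beta^2)+ab]^{-1}$, so $\partial_bp=-a\,f*p$. Also $\partial_bx_i=a/\chi'(x_i)$, so $\partial_bZ=-af(1)$. Put $J=(f*p)(1)/p(1)$. Where $C>0$, differentiation of (7) gives
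$$\frac Za\,\partial_bC=\big[p(1)-(t+t^3)J\big]+C\,\big[f(1)-ZJ\big]. \tag{8}$$
We show that both brackets are positive.

We have $r(\tau)=e^{\mu\tau}\sinh(h\tau)/h$, with $\mu=-(x_1+x_2)/2>0$ and $h=(x_2-x_1)/2$. This function is log-concave, so $r(\tau-\tau')/r(\tau)$ is nondecreasing in $\tau$ for each $\tau'\geq0$. Since $f$ and $p$ are convolutions of $r$ with positive functions, $f/r$ and $p/r$ are nondecreasing. So are $f/\tau$ and $p/\tau$, because $r/\tau$ is increasing.

For the first bracket, let $M=\int_0^1f$. The mean of $1-\tau$ under the density $f/M$ is at most $1/3$, which is its mean under the density $2\tau$. Therefore
$$J\le\int_0^1f(\tau)(1-\tau)\,d\tau\le\frac M3,\qquad p(1)=\int_0^1f(\tau)e^{-a(1-\tau)}d\tau\ge Me^{-a/3}=Mt .$$
The last bound is Jensen's inequality. As $t+t^3<2t$, the first bracket is positive.

For the second bracket,
$$\frac{J}{f(1)}\le\int_0^1\frac{r(\tau)r(1-\tau)}{r(1)^2}\,d\tau=e^{-\mu}\,\frac{\cosh h-h^{-1}\sinh h}{2\sinh^2h}\le\frac{e^{-\mu}}{2\cosh h+2}.$$
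On the other hand, $Z=2e^\mu\cosh h+e^{-x_3}+t<e^\mu(2\cosh h+2)$. The second bracket is thus positive, and Theorem 1 is proved. ∎

## IV. Entanglement in a system of $N$ spins

In (1) we now allow arbitrary Hermitian two-spin operators $V_{jk}$ and arbitrary fields $0\le\beta_j\le\bar\beta$, with $\bar\beta>0$. This includes heteronuclear systems. Fields of different directions are covered by choosing the axis of each spin along its own field.

Let $v_{jk}=\langle11|V_{jk}|00\rangle$. Define a complex symmetric $N\times N$ matrix $g$ by $g_{jj}=0$ and
$$g_{jk}=-v_{jk}\,\frac{e^{(\beta_j+\beta_k)/2}-1}{\beta_j+\beta_k}, \tag{9}$$
where the fraction equals $1/2$ at zero field. For a partition $\mathcal P$, put
$$\kappa_{\mathcal P}=\min_\Delta\|g+\Delta\| . \tag{10}$$
The minimum is over complex symmetric matrices $\Delta$ that are block diagonal with respect to $\mathcal P$. It is a semidefinite program of size linear in $N$. For two groups, $\kappa_{\mathcal P}$ is the norm of the block of $g$ that connects them. Finally, let
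$$s=\max_j\sum_k\|V_{jk}\|,\qquad \ell=1+\frac{s\,e^{\bar\beta}}{\bar\beta},\qquad \varepsilon=c_0\,\ell\,e^{-\bar\beta/8}. \tag{11}$$

**Theorem 2.** *There is an absolute constant $c_0$ such that the following statements hold for every $N$ and every $\mathcal P$, provided $\varepsilon\le1/2$.*

*(a) If $\kappa_{\mathcal P}\le1-\varepsilon$, then $\rho$ is $\mathcal P$-separable.*

*(b) If $\kappa_{\mathcal P}>1+\varepsilon$, then $\rho$ is not $\mathcal P$-separable.*

*(c) If all $\beta_j=\bar\beta$ and $\kappa_{\mathcal P}>1+\varepsilon$, then $\rho$ is also not $\mathcal P$-separable in any stronger uniform field with the same $V_{jk}$.*

Near the boundary, pair creation is not a small perturbation, so we separate it exactly and expand only the remainder. The separated part acts like a bosonic Gaussian channel. The criterion (10) is accordingly a spin counterpart of the separability criteria for Gaussian states [14,15].

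### A. Separation of the pair-creation terms

The operator $\tilde\rho=e^{H_0/2}e^{-H}e^{H_0/2}$ is $\mathcal P$-separable exactly when $\rho$ is. We have $\tilde\rho=M(\frac12)M(\frac12)^\dagger$, where $M(\tau)=e^{\tau H_0}e^{-\tau H}$ satisfies
$$M'=-\Big[\sum_{j<k}v_{jk}e^{(\beta_j+\beta_k)\tau}I_j^+I_k^++U(\tau)\Big]M .$$
Here $U(\tau)$ collects the other terms of $e^{\tau H_0}(H-H_0)e^{-\tau H_0}$.

As in the exponential ansatz for weakly perturbed ground states [16], set
$$G(\tau)=\sum_{j<k}g_{jk}(\tau)I_j^+I_k^+,\qquad g_{jk}(\tau)=-v_{jk}\int_0^\tau e^{(\beta_j+\beta_k)\tau'}d\tau' .$$
Then $g(\frac12)=g$, and $|g_{jk}(\tau)|\le|g_{jk}|$ for $\tau\le\frac12$. Every row sum of $|g_{jk}|$ is at most $\ell$. All $I_j^+$ commute, so $K=e^{-G}M$ satisfies $K'=-e^{-G}Ue^GK$. At $\tau=\frac12$,
$$\tilde\rho=e^GXe^{G^\dagger},\qquad X=KK^\dagger. \tag{12}$$

We next show that the generator of $K$ is small. For each pair, $U$ consists of 15 terms $c(\tau)E_jE_k$, where $E_j,E_k$ are matrix units of single spins. With $B_j=\sum_lg_{jl}(\tau)I_l^+$,
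$$e^{-G}E_je^G=E_j+[E_j,I_j^+]B_j-I_j^+E_jI_j^+B_j^2 .$$
This has degree 0 in $B_j$ for $E_j=I_j^+$, degree 1 for diagonal $E_j$, and degree 2 for $E_j=I_j^-$. There are two cases.

- If one of $E_j,E_k$ is a raising operator, then $|c(\tau)|\le\|V_{jk}\|e^{\bar\beta\tau}$, and conjugation adds at most two indices $l$.
- If neither is, then $|c(\tau)|\le\|V_{jk}\|$, and conjugation adds at most four indices.

Assign each resulting monomial to the set $A$ of its indices, so that $|A|\ge2$. Write $-e^{-G}Ue^G=\sum_Ah_A(\tau)$ and $J_A=\int_0^{1/2}\|h_A\|\,d\tau$.

A monomial with $q$ added indices is a tree with one edge of weight $\|V_{jk}\|$ and $q$ edges of weight at most $|g_{jl}|$ or $|g_{kl}|$. Fix any one vertex at a site $i$ and sum over the others, starting from the leaves. The result is at most $s\ell^q$. The number of tree types and of choices of the fixed vertex is bounded. Thus, for any $r\ge1$ and an absolute constant $c_1$,
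$$\sum_{A\ni i}r^{|A|}J_A\le c_1\left(s\,\ell^2r^4\,\frac{e^{\bar\beta/2}}{\bar\beta}+s\,\ell^4r^6\right). \tag{13}$$
Take $r=32/\varepsilon$ and put $\xi=r\ell e^{-\bar\beta/8}=32/c_0$. Since $s\le\ell\bar\beta e^{-\bar\beta}$ and $\bar\beta e^{-\bar\beta/4}\le2$, the right side is at most $c_1(\xi^4+2\xi^6)$. We fix $c_0\ge32$ so large that
$$\sum_{A\ni i}(32/\varepsilon)^{|A|}J_A\le\ln2\qquad\text{for all }i. \tag{14}$$

### B. Cluster expansion of the remainder

**Lemma 1.** *There are Hermitian operators $w_S$, acting on sets $S$ of at least two spins, such that*
$$X=\sum_{\mathcal F}\prod_{S\in\mathcal F}w_S,\qquad \sum_{S\ni j}(16/\varepsilon)^{|S|}\|w_S\|\le1\quad\text{for all }j. \tag{15}$$
*Here $\mathcal F$ runs over families of disjoint sets, including the empty family.*

*Proof.* Replace $h_A$ by $\lambda_Ah_A$ with real $\lambda_A$, and expand $K$ and $K^\dagger$ in Dyson series. Let $X_m$ be the coefficient of $\prod_A\lambda_A^{m_A}$ in $KK^\dagger$. It is Hermitian, and
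$$\|X_m\|\le\prod_A\frac{(2J_A)^{m_A}}{m_A!} .$$
Regard $m$ as a multiset of sets, two sets being adjacent if they intersect. Operators on disjoint sets commute, so $X_m$ factorizes over the connected components of $m$. Let $w_S$ be the sum of $X_m$ over connected $m$ with union $S$. This gives the expansion in (15).

For the bound, put $u_A=2(16/\varepsilon)^{|A|}J_A$. For a set of sites $\Omega$, let $\Phi_\Omega(j)$ be 1 plus the sum of $\prod_Au_A^{m_A}/m_A!$ over connected multisets in $\Omega$ that cover $j$. It suffices to prove $\Phi_\Omega(j)\le2$, which we do by induction on $|\Omega|$.

Remove from such a multiset all sets that contain $j$. Each remaining component lies in $\Omega\setminus\{j\}$ and meets a removed set. Label it by the first site at which it does so. Different components get different labels. By the induction hypothesis, summing over the components costs a factor of at most 2 for each possible label. Hence, by (14),
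$$\Phi_\Omega(j)\le\exp\Big(\sum_{A\ni j}2^{|A|-1}u_A\Big)\le2 .\qquad∎$$

We also need a standard estimate of Gruber–Kunz type [17].

**Lemma 2.** *Suppose complex numbers $\alpha_S$ satisfy $\sum_{S\ni j}2^{|S|}|\alpha_S|\le1$ for all $j$. Let $\Xi_\Omega(\alpha)=\sum_{\mathcal F}\prod_{S\in\mathcal F}\alpha_S$, summed over families of disjoint subsets of $\Omega$. Then $\Xi_\Omega\ne0$ and $|\Xi_{\Omega\setminus S}/\Xi_\Omega|\le2^{|S|}$. If the $\alpha_S$ are real, then $\Xi_\Omega>0$.*

*Proof.* We show $|\Xi_\Omega/\Xi_{\Omega\setminus j}-1|\le\frac12$ by induction on $|\Omega|$. We have
$$\Xi_\Omega=\Xi_{\Omega\setminus j}+\sum_{j\in S\subseteq\Omega}\alpha_S\,\Xi_{\Omega\setminus S},$$
and the induction hypothesis gives $|\Xi_{\Omega\setminus S}|\le2^{|S|-1}|\Xi_{\Omega\setminus j}|$. This proves the bound, and all three claims follow from it. ∎

### C. Separability below the boundary

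Choose $\Delta$ so that $g'=g+\Delta$ has norm at most $1-\varepsilon$, and let $G'=\sum_{j<k}g'_{jk}I_j^+I_k^+$. The operator $e^{G-G'}$ is a tensor product over the groups. By (12), it suffices to prove that $e^{G'}Xe^{G'^\dagger}$ is fully separable.

Because $\|g'\|\le1-\varepsilon$, there is a centered complex Gaussian vector $z$ with
$$\mathbb E\,z_j\bar z_k=(1-\varepsilon)\delta_{jk},\qquad \mathbb E\,z_jz_k=g'_{jk}.$$
Let $\mathcal L_j$ be left multiplication by $I_j^+$, and $\mathcal R_j$ right multiplication by $I_j^-$. These maps all commute, and $\mathcal L_j^2=\mathcal R_j^2=0$. Put $F_z=\bigotimes_j(1+z_jI_j^+)$. The Gaussian moment formula gives, for every operator $Y$,
$$\mathbb E\,F_zYF_z^\dagger=e^{G'}\Big[\prod_j\big(1+(1-\varepsilon)\mathcal L_j\mathcal R_j\big)Y\Big]e^{G'^\dagger}. \tag{16}$$
Take $Y=\prod_j(1-(1-\varepsilon)\mathcal L_j\mathcal R_j)X$. The right side of (16) is then $e^{G'}Xe^{G'^\dagger}$. The left side is fully separable if $Y$ is, since each $F_z$ is a tensor product.

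To treat $Y$, define the single-spin map
$$\Lambda(E)=F\big[E-(1-\varepsilon)I^+EI^-\big]F,\qquad F=|0\rangle\langle0|+\varepsilon^{-1/2}|1\rangle\langle1| .$$
The operator $Y$ is fully separable exactly when $\Lambda^{\otimes N}(X)$ is. The map $\Lambda$ fixes the identity and sends each Pauli matrix to a Hermitian matrix of norm at most $2/\varepsilon$. In particular, $\Lambda^{\otimes N}(X)$ has the expansion (15) with $w_S$ replaced by $w_S'=\Lambda^{\otimes S}(w_S)$.

Expand $w_S$ in its $4^{|S|}$ Pauli strings. The coefficients are real and have modulus at most $\|w_S\|$. If $P$ is a tensor product of Hermitian contractions, then $1\pm P$ is nonnegative and diagonal in a product basis, so it is fully separable. Therefore $w'_S+p_S$ is fully separable for $p_S=(8/\varepsilon)^{|S|}\|w_S\|$.

We finish with the shift argument of Kiani [11]. Substituting $w_S'=(w_S'+p_S)-p_S$ gives
$$\Lambda^{\otimes N}(X)=\sum_{\mathcal F}\Xi_{\Omega(\mathcal F)}(-p)\prod_{S\in\mathcal F}(w'_S+p_S),$$
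where $\Omega(\mathcal F)$ is the set of spins not covered by $\mathcal F$. By (15) and Lemma 2, every coefficient is positive. This proves (a).

### D. Entanglement above the boundary

We use a covariance criterion, in the spirit of [18]. Let $|\mathbf0\rangle$, $|j\rangle$ and $|jk\rangle$ be the states with no, one and two excited spins. Normalize $\tilde\rho$ so that $\langle\mathbf0|\tilde\rho|\mathbf0\rangle=1$, and define
$$m_j=\langle j|\tilde\rho|\mathbf0\rangle,\qquad \Gamma_{jk}=\langle j|\tilde\rho|k\rangle-m_j\bar m_k,\qquad \Pi_{jk}=\langle jk|\tilde\rho|\mathbf0\rangle-m_jm_k\quad(j\ne k),$$
with $\Pi_{jj}=0$.

Suppose that $\tilde\rho=\sum_\psi|\psi\rangle\langle\psi|$, where each $\psi$ factorizes over the groups. Draw $\psi$ with probability $|\langle\mathbf0|\psi\rangle|^2$, and put $z_j=\langle j|\psi\rangle/\langle\mathbf0|\psi\rangle$. Then $\mathbb Ez_j=m_j$. The covariance matrix $\Gamma^0$ of $z$ satisfies $0\le\Gamma^0\le\Gamma$, since vectors orthogonal to $|\mathbf0\rangle$ add only positive terms to $\Gamma$.

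The matrix $\Pi^0_{jk}=\mathbb E(z_j-m_j)(z_k-m_k)$ equals $\Pi_{jk}$ when $j$ and $k$ lie in different groups. The Cauchy–Schwarz inequality gives $\|\Pi^0\|\le\|\Gamma^0\|$. Thus $\mathcal P$-separability implies
$$\min_\Delta\|\Pi+\Delta\|\le\|\Gamma\|. \tag{17}$$

We now evaluate both sides. Let $|x\rangle=\bigotimes_j(|0\rangle+x_j|1\rangle)$, $\langle y|=\bigotimes_j(\langle0|+y_j\langle1|)$ and $q=\langle y|X|x\rangle$. The operator $e^G$ fixes $\langle\mathbf0|$ and $\langle j|$, while $\langle jk|e^G=\langle jk|+g_{jk}\langle\mathbf0|$. By (12), at $x=y=0$,
$$\Gamma_{jk}=\partial_{y_j}\partial_{x_k}\ln q,\qquad \Pi_{jk}=g_{jk}+\partial_{y_j}\partial_{y_k}\ln q\quad(j\neq k). \tag{18}$$
Lemma 1 gives $q=\Xi(\alpha)\prod_j(1+x_jy_j)$, where $\Xi$ is taken over all spins and
$$\alpha_S=\frac{\langle y|w_S|x\rangle_S}{\prod_{j\in S}(1+x_jy_j)} .$$
The matrix element here is taken on the spins of $S$ only.

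When all $|x_j|,|y_j|\le\frac12$, we have $|\alpha_S|\le(5/3)^{|S|}\|w_S\|\le2^{|S|}\|w_S\|$. Since $|S|\ge2$, Eq. (15) gives $\sum_{S\ni j}4^{|S|}\|w_S\|\le\varepsilon^2/16$, so Lemma 2 applies.

Let $u$ be $x_j$ or $y_j$. When all variables have modulus at most $\frac14$, Cauchy's estimate gives $|\partial_u\alpha_S|\le4\cdot2^{|S|}\|w_S\|$. Lemma 2 then gives
$$|\partial_u\ln\Xi|\le\sum_{S\ni j}2^{|S|}\,|\partial_u\alpha_S|\le\frac{\varepsilon^2}4 .$$
Apply Cauchy's estimate again, along a complex line through the origin whose direction has components of modulus one. With suitably chosen phases, this yields
$$\sum_{u'}|\partial_{u'}\partial_u\ln\Xi(0)|\le\varepsilon^2 .$$
The Hessian of $\ln\Xi$ is symmetric, so its operator norm is at most $\varepsilon^2$, independently of $N$.

By (18), $\|\Gamma\|\le1+\varepsilon^2$. Moreover, $\Pi-g$ differs from a matrix of norm at most $\varepsilon^2$ by a diagonal matrix. So (17) implies $\kappa_{\mathcal P}\le1+2\varepsilon^2\le1+\varepsilon$. This proves (b).

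For (c), take a uniform field $\beta'>\bar\beta$, and keep $g,\ell,\varepsilon$ at their values for $\bar\beta$. Choose $\tau_0<\frac12$ such that
$$\frac{e^{2\beta'\tau_0}-1}{\beta'}=\frac{e^{\bar\beta}-1}{\bar\beta}.$$
Carry out the construction of Sec. IV A in the field $\beta'$, but only up to $\tau_0$. Then $g(\tau_0)=g$, and
$$e^{\tau_0H_0}e^{-H}e^{\tau_0H_0}=e^GX'e^{G^\dagger},\qquad X'=Ke^{-(1-2\tau_0)H}K^\dagger .$$
The bound (13) still holds, because
$$\int_0^{\tau_0}e^{\beta'\tau}d\tau\le\frac{(e^{2\beta'\tau_0}-1)^{1/2}}{\beta'}\le\frac{e^{\bar\beta/2}}{\bar\beta}.$$

Expand the middle factor of $X'$ in the $V_{jk}$ by Duhamel's formula. Its unperturbed propagators are tensor products of single-spin contractions. The proof of Lemma 1 therefore applies with two changes. First, $\|V_{jk}\|$ is added to $J_{\{j,k\}}$. This adds at most $sr^2$ to (13), and we include it in $c_1$ from the start. Second, each uncovered spin carries $|0\rangle\langle0|+\lambda|1\rangle\langle1|$, with $\lambda=e^{-(1-2\tau_0)\beta'}\le1$, in place of the identity.

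The proof of (b) now goes through with $1+\lambda x_jy_j$ in place of $1+x_jy_j$, and gives $\|\Gamma\|\le\lambda+\varepsilon^2$. Separability would again imply $\kappa_{\mathcal P}\le1+\varepsilon$. Theorem 2 is proved. ∎

### E. Phase boundary of the dipolar system

Let $r_0$ be the smallest distance between nuclei, $\omega_d=\gamma^2/r_0^3$ and $d=\omega_d/k_BT$. Define the purely geometric quantities
$$W_{jk}=\Big(\frac{r_0}{r_{jk}}\Big)^3\sin^2\theta_{jk}\,e^{-2i\varphi_{jk}},\qquad \nu=\min_\Delta\|W+\Delta\|,\qquad \eta=\max_j\sum_{k\neq j}\Big(\frac{r_0}{r_{jk}}\Big)^3, \tag{19}$$
with $W_{jj}=0$ and $\Delta$ as in (10). Note that $\nu\le\eta$. By (3), $s=\eta d$ and
$$\kappa_{\mathcal P}=\frac{3\nu d}{8}\,\frac{e^\beta-1}{\beta}. \tag{20}$$

**Corollary.** *Let $0<\nu d<8/3$, and let $\beta_c$ be the value of $\beta$ at which (20) equals 1. Suppose that*
$$\delta:=64c_0\,\frac\eta\nu\,e^{-\beta_c/8}\le1 .$$
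*Then $\rho$ is $\mathcal P$-separable for all $0\le\beta\le\beta_c-\delta$, and is not $\mathcal P$-separable for any $\beta\ge\beta_c+\delta$.*

*Proof.* The hypothesis forces $\beta_c>1$. For $\beta_c\le\bar\beta\le\beta_c+1$ we then have $\ell\le16\eta/\nu$, so $\varepsilon\le\delta/4$. The logarithmic derivative of $(e^\beta-1)/\beta$ is at least $1/2$. For $\beta\le\beta_c-\delta$ this gives $\kappa_{\mathcal P}\le e^{-\delta/2}\le1-\delta/4$, and we apply (a) with $\bar\beta=\beta_c$. At $\beta=\beta_c+\delta$ it gives $\kappa_{\mathcal P}\ge e^{\delta/2}>1+\delta/4$, and we apply (b) and (c) with $\bar\beta=\beta_c+\delta$. ∎

Since $e^{\beta_c}\ge8/(3\nu d)$, the undecided interval has width $O\big((\eta/\nu)(\nu d)^{1/8}\big)$. Solving for $\beta_c$ gives the expansion stated in the Introduction.

On cooling at fixed $\omega_0\gg\omega_d$, the ratio $d/\beta=\omega_d/\omega_0$ is constant. Equation (20) then reaches 1 at
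$$k_BT_c=\frac{\omega_0}{\ln\left(1+\dfrac{8\omega_0}{3\nu\omega_d}\right)} . \tag{21}$$
The same application of (a) and (b) shows that this is the onset temperature, with an error $O\big((\eta/\nu)(\nu\omega_d/\omega_0)^{1/8}\big)$ in $\omega_0/k_BT_c$.

## V. Discussion and conclusions

For a pair, $\nu=\sin^2\theta$, and (21) agrees with the strong-field limit of (6) at $\theta=\pi/2$. The separability at $d\ll1$ found in [4] therefore holds at fixed $\beta$, but not uniformly in the field. For a Larmor frequency of 500 MHz and a dipolar constant of 10 kHz, (21) gives $T_c\approx2$ mK in a perpendicular field, compared with $0.33\ \mu$K at 3 G in [4]. The amount of entanglement is small, however, since (6) gives $C\le3\omega_d/4\omega_0$.

For an equally spaced chain at angle $\theta$ to the field, $W$ is $\sin^2\theta\,e^{-2i\varphi}$ times a Toeplitz matrix with symbol $2\sum_{r\ge1}r^{-3}\cos qr$. The symbol decreases on $[0,\pi]$ from $2\zeta(3)$ to $-\frac32\zeta(3)$. Subtracting the midpoint of this range gives $\nu\le\frac74\zeta(3)\sin^2\theta$ for full separability. The block connecting even and odd sites, tested on constant vectors, gives the matching lower bound as $N\to\infty$. Hence
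$$\nu\to\tfrac74\zeta(3)\sin^2\theta\approx2.10\,\sin^2\theta .$$
This fixes the weak-coupling boundary of an arbitrarily long chain with all dipolar couplings retained.

For an equilateral triangle perpendicular to the field, rotations of the individual spins about $z$ make all off-diagonal entries of $W$ equal to 1. Each division into one spin and two spins then has $\nu=\sqrt2$. For full separability, symmetry and convexity allow us to take $\Delta$ to be a real multiple of the identity. The eigenvalues $2,-1,-1$ of $W$ give $\nu=3/2$. So for small $d$ there is an interval of $\beta$, of limiting length $\ln(3/2\sqrt2)\approx0.059$, in which the state is entangled although it is separable across all three cuts. States of this kind are known from [19], and in other thermal spin models from [20].

For general two-body interactions, $\kappa_{\mathcal P}\le s(e^{\bar\beta}-1)/2\bar\beta$, with equality for two spins in equal fields $\bar\beta$ coupled by $s(I_1^+I_2^++I_1^-I_2^-)$. As $s\to0$, the largest field that guarantees full separability for all such systems is therefore
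$$\bar\beta=\ln(2/s)+\ln\ln(2/s)+o(1).$$
For two-body interactions, this sharpens the bound of [12] and removes its restriction to bounded degree.

Theorem 1 holds for all parameters, whereas Theorem 2 is asymptotic, and neither $c_0$ nor the exponent $1/8$ has been optimized. For chains and planar lattices $\eta$ is bounded, so the error is uniform in $N$ as long as $\nu$ stays away from zero. For three-dimensional samples $\eta=O(\ln N)$, and the boundary is sharp when $\ln N\ll d^{-1/8}$. The infinite three-dimensional crystal, and the boundary for $N>2$ at $d\gtrsim1$, are not settled here.

In conclusion, the concurrence of a dipolar pair is given by (5) for every field direction and is always largest in a perpendicular field. In a weakly coupled system of many spins, the onset of entanglement across any partition is set by the single geometric number $\nu$.
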